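\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Sp}{\mathcal S^+}
\newcommand{\Sb}{\overline{\mathcal S^+}}
\newcommand{\Cs}{\mathscr C_{\mathrm s}}
\newcommand{\Lin}{\mathfrak L}
\newcommand{\A}{\mathcal A}
\newcommand{\oo}{\mathfrak o}
\newcommand{\norm}[1]{\lVert#1\rVert}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt,topsep=4pt}
\title[Shooting and global topology]{Shooting and global topology in an indefinite superlinear Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

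\begin{document}
\begin{abstract}
Following the work of Sampedro~\cite{S}, we consider the positive solutions of $-u''=\lambda u+a(x)u^p$ on $(-1,1)$ with $u(\pm1)=0$, where $p\ge2$ is an integer and the sign-changing weight $a$ has $n$ positive intervals. We give a short, self-contained proof that the solution set has at least $2^n-1$ ends and, for generic weights, at least $2^{n-1}$ noncompact components. The ends come from counting, modulo two, the sign changes of a shooting function. Generic regularity comes from Sard's theorem along one explicit line of weights. No degree theory is used, and no condition is imposed on the rate at which $a$ vanishes. The cohomological bounds and the symmetry-breaking theorem of~\cite{S} follow in the same setting.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

We are concerned with the number of unbounded curves in the bifurcation diagram of an indefinite superlinear problem. The question goes back to Fencl and L\'opez-G\'omez~\cite{FL}, and Sampedro~\cite{S} has recently obtained an exponential lower bound. Our purpose is to prove that bound by an elementary shooting argument.

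Fix an integer $p\ge2$ and a sign-changing function $a\in\mathcal C([-1,1])$. The problem, with parameter $\lambda\in\R$, is
\begin{equation}\label{Eq1.1}
 \begin{cases}
 -u''=\lambda u+a(x)u^p&\text{in }(-1,1),\\
 u(-1)=u(1)=0.
 \end{cases}
\end{equation}
We make one standing assumption.
\begin{description}[style=unboxed,leftmargin=0pt,font=\normalfont]
\item[$(H_a)$] For some $n\ge1$ and some points
\[
 -1=\tau_0\le\sigma_1<\tau_1<\sigma_2<\cdots<\sigma_n<\tau_n\le\sigma_{n+1}=1,
\]
one has $a>0$ on each $I_i^+=(\sigma_i,\tau_i)$ and $a<0$ on each $I_i^-=(\tau_i,\sigma_{i+1})$. The intervals $I_0^-$ and $I_n^-$ may be empty.
\end{description}
The papers~\cite{FLS,S} also assume a hypothesis $(H_g)$, which makes $a$ behave like a power of the distance to the endpoints of each $I_i^+$. It will not be needed.

Let $X$ be the space of $\mathcal C^2$ functions on $[-1,1]$ vanishing at $\pm1$, and let $\Sp\subset\R\times X$ be the set of positive solutions. Put $\lambda_1=\pi^2/4$ and $\oo=(\lambda_1,0)$. Removing the isolated points from the closure $\Sb$ leaves a set $G$, whose connected component through $\oo$ is called \emph{principal}. Two injective curves in $G$ along which $\lambda\to-\infty$ define the same \emph{end} if, for every $c$, their tails lie in one component of $G\cap\{\lambda<c\}$. Given $\rho>0$, the \emph{label} of a positive solution is
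\[
 J(u)=\{i\in\{1,\ldots,n\}:\norm u_{L^\infty(I_i^+)}>\rho\}.
\]

The four theorems below are those of~\cite{S}, with the same numbers and with $(H_g)$ removed. The main result is Theorem~\ref{Th1.3}, which rests on Theorem~\ref{Th1.1}.

\begin{theorem}[Distinct ends]\label{Th1.1}
Let $\rho>0$. There is $\lambda_*<0$ such that the label is nonempty and locally constant on $\Sp\cap\{\lambda<\lambda_*\}$. Each nonempty $J\subset\{1,\ldots,n\}$ admits a continuous injective curve $t\mapsto(\lambda(t),u(t))$ from $[0,\infty)$ into $G\cap\{\lambda<\lambda_*\}$ with
\[
 J(u(t))=J,\qquad\lim_{t\to\infty}\lambda(t)=-\infty,\qquad\lim_{t\to\infty}\norm{u(t)}_\infty=\infty.
\]
Different labels give different ends, so there are at least $2^n-1$ ends.
\end{theorem}

The labels also give information on cohomology with compact support.

\begin{theorem}[Cohomological bounds]\label{Th1.2}
The nonempty labels define canonical classes $\alpha_J\in H^1_c(G,\Ftwo)$. Their sum is zero and their span has dimension at least $2^{n-1}-1$. When $G$ is connected there is no other nontrivial relation, and the span has dimension $2^n-2$.
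\end{theorem}

For an integer $r\ge2$, denote by $\A_n$ the open set of weights in $\mathcal C^r([-1,1])$ that are negative at $\pm1$ and have exactly $2n$ zeros, all simple. Write $K$ for the number of noncompact components of $G$, and
\[
 \Lin_{\lambda,u}\phi=-\phi''-\lambda\phi-pa(x)u^{p-1}\phi
\]
for the linearization, considered on $X$. A strict local extremum of $\lambda$ along a solution curve is called a \emph{turning point}.

\begin{theorem}[Generic components]\label{Th1.3}
There is a residual set $\mathcal R_n\subset\A_n$ such that the following holds for every $a\in\mathcal R_n$.
\begin{enumerate}
\item $\Sp$ is an analytic manifold of dimension one, and $K\ge2^{n-1}$.
\item The principal component is homeomorphic to $[0,\infty)$. The other noncompact components are homeomorphic to $\R$. On each of them $\lambda\to-\infty$ in both directions, and $\Lin_{\lambda,u}$ is singular at some turning point.
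\item If $K=2^{n-1}$, the labeling is a bijection from the ends onto the nonempty subsets of $\{1,\ldots,n\}$.
\end{enumerate}
\end{theorem}

When $a$ is even, let $\Cs$ be the component of $\oo$ in the set of even elements of $\Sb$. Let $m_-$ count the negative eigenvalues of $\Lin_{\lambda,u}$ on odd functions. A \emph{symmetry-breaking point} is an even positive solution at which noneven ones accumulate.

\begin{theorem}[Secondary bifurcation]\label{Th1.4}
Let $a$ be even. If $m_-\ge k\ge1$ somewhere on $\Cs$, then $\Cs$ has at least $k$ symmetry-breaking points, and two even and at least two noneven half-arcs issue from each of them. The hypothesis holds with $k=1$ when $a(0)<0$.
\end{theorem}

G\'omez-Re\~nasco and L\'opez-G\'omez~\cite{GL} conjectured that~\eqref{Eq1.1} has at least $2^n-1$ positive solutions for very negative $\lambda$. Feltrin, L\'opez-G\'omez and Sampedro~\cite{FLS} proved this by blow-up estimates and the Leray--Schauder degree. For $\lambda=0$ and a weight with large negative part, the analogous count is due to Gaudenzi, Habets and Zanolin~\cite{GHZ1,GHZ2}, who used shooting for $n=2,3$, and to Feltrin and Zanolin~\cite{FZ}, who used degree theory for all $n$.

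The proof in~\cite{S} imports the estimates and the degree formula of~\cite{FLS}. It then uses Lyapunov--Schmidt reduction, Sullivan's theorem on links, degrees on moving domains and the Sard--Smale theorem. We keep its outline: attach an invariant to each label, continue it to an end, and count ends on a generic diagram. We use no result of~\cite{FLS} or~\cite{S}, and the simplification comes from two observations.

The first is that, if the nonlinearity is truncated on the positive intervals outside $J$, exactly the solutions with label contained in $J$ survive. The truncated shooting function is positive for small slopes and negative for large ones, so it changes sign an odd number of times. Inclusion--exclusion over the labels, an idea taken from~\cite{FZ}, then gives an odd count for each label. The second is that a kernel element of $\Lin_{\lambda,u}$ cannot vanish in $I_0^-$. One perturbation of the weight supported there is therefore transversal at all solutions at once, and the ordinary Sard theorem suffices. For earlier genericity results on solution continua, see~\cite{Rynne,BHJY}.

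Section~\ref{Sec2} places the solution set in the plane. Sections~\ref{Sec3} and~\ref{Sec4} prove Theorems~\ref{Th1.1} and~\ref{Th1.3}. Section~\ref{Sec5}, which they do not use, proves the other two theorems, and Section~\ref{Sec6} gives an example.

\section{Planar structure of the positive solution set}\label{Sec2}
We first bound the solutions for $\lambda$ bounded below. We then describe them as zeros of one analytic function of two variables.

\subsection{A priori bounds}
We use Sturm's comparison theorem in the following form: a solution of $u''+qu=0$ cannot be positive on an open interval of length $\ell$ on which $q>\pi^2/\ell^2$. The first lemma adapts the concavity argument of~\cite[Sec.~2]{FZ}, and allows for a truncation needed later.

\begin{lemma}\label{Lem2.1}
For every $L>0$ there is $M>0$ with the following property. Let $\lambda\ge-L$ and $M\le m\le\infty$. If $u\in\mathcal C^2([\sigma_i,\tau_i])$ is positive in $I_i^+$ and satisfies
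\[
 u''+\bigl(\lambda+a\min\{u,m\}^{p-1}\bigr)u=0
\]
there, then $\lambda<\pi^2/(\tau_i-\sigma_i)^2$ and $u<M$ on $[\sigma_i,\tau_i]$.
\end{lemma}
\begin{proof}
The bound on $\lambda$ is Sturm's theorem. Put $\ell=\tau_i-\sigma_i$ and $k=\sqrt L$, and let $h=u(x_0)$ be the maximum of $u$. Since $u''\le k^2u$, the maximum principle gives
\[
 u(x)\ge h\,\frac{\sinh k(x-\sigma_i)}{\sinh k(x_0-\sigma_i)}\qquad(\sigma_i<x\le x_0),
\]
and the symmetric inequality to the right of $x_0$. Thus $u\ge\vartheta h$ on the closed middle third $Q$ of $I_i^+$, where $\vartheta=\sinh(k\ell/3)/\sinh(k\ell)<1$. Choose $M$ so that
\[
 (\vartheta M)^{p-1}\min_Qa-L>9\pi^2/\ell^2
\]
for every $i$. If $h\ge M$, then $\min\{u,m\}\ge\vartheta M$ on $Q$, and Sturm's theorem on $Q$ gives a contradiction.
\end{proof}

\begin{lemma}\label{Lem2.2}
For every $L>0$, the set $\Sp\cap\{\lambda\ge-L\}$ is bounded in $\R\times X$.
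\end{lemma}
\begin{proof}
By Lemma~\ref{Lem2.1} we may enlarge $L$ so that $|\lambda|\le L$, and then $u<M$ on the positive intervals. Suppose that $h=\max u=u(x_0)>2M$. On all of $[-1,1]$ we have $u''\ge-h/\delta^2$, where $\delta^{-2}=L+\norm a_\infty M^{p-1}$. Since $u'(x_0)=0$, this gives $u\ge h/2>M$ within distance $\delta$ of $x_0$. Hence $x_0$ is at distance at least $\delta$ from $\pm1$ and from every $I_i^+$. Such points form a compact set on which $a\le-\kappa<0$, so
\[
 0\ge u''(x_0)\ge-Lh+\kappa h^p.
\]
This bounds $h$. The equation then bounds $u''$, and Rolle's theorem bounds $u'$.
\end{proof}

\subsection{The shooting function}
For $(\lambda,s)\in\R^2$, let $v$ solve
\begin{equation}\label{Eq2.1}
 v''+\bigl(\lambda+a(x)(sv)^{p-1}\bigr)v=0,\qquad v(-1)=0,\quad v'(-1)=1.
\end{equation}
Then $u=sv$ solves the differential equation in~\eqref{Eq1.1} with $u'(-1)=s$. By Cauchy uniqueness, all zeros of $v$ are simple. The equation is polynomial in $(v,\lambda,s,a)$. Hence $v$ exists on $[-1,1]$ for an open set of $(\lambda,s,a)\in\R^2\times\mathcal C([-1,1])$, and depends analytically on these data in the $\mathcal C^2$ norm. For a fixed weight, define on this open set
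\[
 F(\lambda,s)=v(1),\qquad Z=\{(\lambda,s):s\ge0,\ F(\lambda,s)=0,\ v>0\text{ in }(-1,1)\}.
\]
At a point of $Z$ we have $v'(-1)>0>v'(1)$, so every $\mathcal C^1$-close function vanishing at $\pm1$ is also positive in $(-1,1)$. Therefore
\begin{equation}\label{Eq2.2}
 Z\text{ coincides with }\{F=0,\ s\ge0\}\text{ near each point of }Z.
\end{equation}
The only point of $Z$ with $s=0$ is $(\lambda_1,0)$, which we also call $\oo$. The function $F(\lambda,0)=\sin(2\sqrt\lambda)/\sqrt\lambda$ has a simple zero at $\lambda_1$. Near $\oo$, the set $Z$ is thus a single half-arc $\lambda=\lambda(s)$, $0\le s<\varepsilon$.

We need one classical consequence of the theorems of Weierstrass and Puiseux~\cite[Secs.~4.2 and~6.1]{KP}. Suppose that $f$ is real analytic near a zero $(\lambda_0,s_0)$ and that $f(\lambda_0,\cdot)\not\equiv0$. Then, in a small rectangle around this point, the zeros of $f$ with $\lambda>\lambda_0$ form finitely many disjoint graphs of continuous functions $s(\lambda)$, possibly none, each tending to $s_0$ as $\lambda\to\lambda_0$. The same holds for $\lambda<\lambda_0$.

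\begin{proposition}\label{Prop2.3}
The set $Z$ has the following properties.
\begin{enumerate}
\item Each set $Z\cap\{\lambda\ge c\}$ is compact, and each level $Z\cap\{\lambda=c\}$ is finite.
\item The map $(\lambda,s)\mapsto(\lambda,sv)$ is a homeomorphism from $Z$ onto $\Sb=\Sp\cup\{\oo\}$.
\item $Z$ is a locally finite graph, possibly with isolated vertices. The points of any given level can be taken among the vertices, and only finitely many edges meet each set $\{\lambda\ge c\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $(\lambda_j,s_j)\in Z$ with $\lambda_j\ge c$. By Lemma~\ref{Lem2.2}, the sequences $\lambda_j$, $s_j$ and $\norm{s_jv_j}_\infty$ are bounded. Reading~\eqref{Eq2.1} as a linear equation with bounded coefficient shows that $v_j$ is bounded in $\mathcal C^2$. Along a subsequence, $(\lambda_j,s_j)\to(\lambda,s)$ and $v_j$ converges in $\mathcal C^1$ to a solution $v\ge0$ of~\eqref{Eq2.1} with $v(1)=0$. Its zeros are simple, so $v>0$ in $(-1,1)$ and $(\lambda,s)\in Z$.

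If a level $\lambda=c$ were infinite, it would have a largest accumulation point $s_0$. By analyticity $F(c,\cdot)$ would vanish near $s_0$, and~\eqref{Eq2.2} would give larger accumulation points. (This is the maximal slope argument of~\cite[Lem.~2.3]{S}.)

(ii) The map is a continuous bijection onto $\Sp\cup\{\oo\}$, with continuous inverse $(\lambda,u)\mapsto(\lambda,u'(-1))$. Its image is closed by (i), and the half-arc at $\oo$ shows that $\oo\in\Sb$.

(iii) Apply the result quoted above at the finitely many points of a level $\lambda_0$, keeping at $\oo$ only the graphs in $s>0$. By (i) and~\eqref{Eq2.2}, over a short open interval on either side of $\lambda_0$ the whole of $Z$ is a finite disjoint union of graphs that extend continuously to the endpoints. By compactness, finitely many levels cut any bounded range of $\lambda$ into intervals of this kind. Take these graphs as edges and the points on the cutting levels as vertices.
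\end{proof}

From now on we identify $Z$ with $\Sb$.

\section{Parity and distinct ends}\label{Sec3}
We show that, for very negative $\lambda$, each label accounts for an odd number of sign changes of $F(\lambda,\cdot)$. This parity is conserved along components, which forces one of them to reach $\lambda=-\infty$.

\subsection{Labels}
Fix $\rho>0$. The next lemma replaces the decay estimate of~\cite[Th.~3.1]{FL} by a standard test-function argument, as in~\cite{MP}.

\begin{lemma}\label{Lem3.1}
There is $\lambda_*\le-\norm a_\infty\rho^{p-1}$ with the following property. Let $\lambda<\lambda_*$, and let $u\in X$ be nonnegative and satisfy $-u''=\lambda u+au^p$ on the negative intervals. If $u$ is convex on $I_i^+$, then $u<\rho$ on $[\sigma_i,\tau_i]$.
\end{lemma}
\begin{proof}
For $1\le j\le n-1$, fix a nonzero $\psi\in\mathcal C_c^\infty(I_j^-)$, with $a\le-\kappa<0$ on its support. Let $\lambda<0$ and multiply the equation by $\psi^4$. Using $|(\psi^4)''|\le C\psi^2$, Young's inequality and $u^2\le u^p+1$, we find
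\[
 |\lambda|\int u\psi^4+\kappa\int u^p\psi^4\le\int u\,(\psi^4)''\le C\int u\psi^2\le\kappa\int u^p\psi^4+C',
\]
with $C'$ independent of $\lambda$ and $u$. So $\int u\psi^4\le C'/|\lambda|$. If $\lambda_*$ is sufficiently negative, there is therefore a point $x_j\in I_j^-$ with $u(x_j)<\rho$. Put $x_0=-1$ and $x_n=1$. Since $u''\ge0$ on the negative intervals, $u$ is convex on $[x_{i-1},x_i]$, and it is less than $\rho$ at both endpoints.
\end{proof}

Let $u$ be a positive solution with $\lambda<\lambda_*$, so that $u''=(|\lambda|-au^{p-1})u$. If $u\le\rho$ on $I_i^+$, then $u$ is convex there, and the lemma gives $u<\rho$ on $[\sigma_i,\tau_i]$. No interval norm can therefore equal $\rho$, and the label is locally constant. Moreover, $u$ is not convex on $[-1,1]$. Hence
\begin{equation}\label{Eq3.1}
 J(u)=\{i:u\text{ is not convex on }I_i^+\}\ne\varnothing,\qquad\norm u_\infty^{p-1}>|\lambda|/\norm a_\infty.
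\end{equation}

\subsection{Counting sign changes}
For $C\subset Z$, let $N_C(\lambda)$ be the number of points $(\lambda,s)\in C$ with $s>0$ at which $F(\lambda,\cdot)$ changes sign. For $\lambda<\lambda_*$, write $N_J(\lambda)$ when $C$ is the set of solutions with label $J$.

\begin{proposition}\label{Prop3.2}
If $c<\lambda_*$ and $J\ne\varnothing$, then $N_J(c)$ is odd.
\end{proposition}
\begin{proof}
Take $M>\rho$ as in Lemma~\ref{Lem2.1} with $L=|c|$. Let $m(x)=\rho$ on $[\sigma_i,\tau_i]$ for $i\notin J$, and $m(x)=M$ elsewhere. For $s>0$, consider
\begin{equation}\label{Eq3.2}
 w''=\bigl(|c|-a(x)\widetilde w^{\,p-1}\bigr)w,\qquad w(-1)=0,\quad w'(-1)=s,
\end{equation}
where $\widetilde w=\max\{-\rho,\min\{w,m(x)\}\}$. The right-hand side is globally Lipschitz in $w$. It is continuous in $x$, because $m$ jumps only at zeros of $a$. Thus $f(s)=w(1)$ is defined and continuous on $(0,\infty)$.

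Put $U=\bigcup_{i\in J}I_i^+$. Since $|c|>\norm a_\infty\rho^{p-1}$, the coefficient of $w$ in~\eqref{Eq3.2} is positive wherever $w\le\rho$ or $x\notin U$. In particular, after a zero in $(-1,1)$ the function $w$ is concave and remains negative. So $f(s)\ge0$ implies $w>0$ in $(-1,1)$, and Lemma~\ref{Lem2.1} then gives
\begin{equation}\label{Eq3.3}
 w<M\text{ on }\overline U,\qquad w''\ge0\text{ outside }U.
\end{equation}

For small $s$ we have $|w|\le\rho$, so $w$ is convex and increasing, and $f(s)>0$. On the other hand, if $f(s)\ge0$, then~\eqref{Eq3.3} gives $w''\ge-\norm a_\infty M^p$ on $[-1,1]$. For $i\in J$ it follows that
\[
 M>w(\tau_i)\ge s(1+\tau_i)-2\norm a_\infty M^p.
\]
Hence $f(s)<0$ for large $s$.

Now suppose that $f(s)=0$. By~\eqref{Eq3.3} and convexity, $w<M$ on $[-1,1]$, so $w$ solves the original equation on the negative intervals. Lemma~\ref{Lem3.1} gives $w<\rho$ on $[\sigma_i,\tau_i]$ for $i\notin J$. Therefore $0\le w<m$, and $w$ is a positive solution of~\eqref{Eq1.1} with $J(w)\subset J$. Conversely, a positive solution $u$ at $\lambda=c$ with $J(u)\subset J$ satisfies $u<m$, by Lemmas~\ref{Lem2.1} and~\ref{Lem3.1} and convexity on the negative intervals. It thus solves~\eqref{Eq3.2} and gives a zero of $f$. The inequalities $-\rho<w<m$ persist when $s$ varies slightly, so $f(s)=sF(c,s)$ near each of these finitely many zeros.

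Since $f$ passes from positive to negative values, it changes sign an odd number of times. That is,
\[
 \sum_{\varnothing\ne I\subset J}N_I(c)\equiv1\pmod2.
\]
The number $2^{|J|}-2$ of nonempty proper subsets of $J$ is even, so induction on $|J|$ shows that $N_J(c)$ is odd.
\end{proof}

\begin{lemma}\label{Lem3.3}
Let $c\in\R$, and let $C$ be open and closed in $Z\cap\{\lambda\le c\}$, with $\oo\notin C$. Then the parity of $N_C(\lambda)$ is the same for all $\lambda\le c$.
\end{lemma}
\begin{proof}
Fix $\lambda_0\le c$. Surround the points of $C$ on this level by short disjoint closed $s$-intervals in $(0,\infty)$, with $F(\lambda_0,\cdot)\ne0$ at their endpoints. For $\lambda\le c$ near $\lambda_0$, the points of $C$ on the level $\lambda$ are exactly the zeros of $F(\lambda,\cdot)$ in these intervals. One inclusion follows from compactness, and the other from~\eqref{Eq2.2} and the openness of $C$. The parity of $N_C(\lambda)$ is then determined by the signs of $F(\lambda,\cdot)$ at the endpoints, which do not change. It is locally constant, hence constant.
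\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1.1}]
Fix $c<\lambda_*$ and $J\ne\varnothing$. The components of the locally finite graph $Z\cap\{\lambda\le c\}$ are open and closed in it, and each has a constant label. By Proposition~\ref{Prop3.2}, some component $C$ with label $J$ has $N_C(c)$ odd. By Lemma~\ref{Lem3.3}, $C$ meets every level $\lambda\le c$.

Thus $C$ is an infinite, connected, locally finite graph. By K\"onig's lemma, such a graph contains an infinite path without repeated vertices. This path is an injective curve in $G$. Only finitely many edges meet each set $\{\lambda\ge c'\}$, so $\lambda\to-\infty$ along it, and $\norm u_\infty\to\infty$ by~\eqref{Eq3.1}. Finally, the label is constant on each component of $G\cap\{\lambda<c\}$, so different labels give different ends.
\end{proof}

\section{Generic weights and the number of components}\label{Sec4}
Call a weight \emph{regular} if $\nabla F\ne0$ at every point of $Z$. We show that regular weights are generic, and then count their components.

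\subsection{Transversality along a line of weights}
At a positive solution $u=sv$, the function $\phi=\partial_su$ satisfies
\begin{equation}\label{Eq4.1}
 \Lin_{\lambda,u}\phi=0,\qquad\phi(-1)=0,\quad\phi'(-1)=1,\qquad\phi(1)=s\,\partial_sF.
\end{equation}

\begin{proposition}\label{Prop4.1}
Suppose that $\sigma_1>-1$. Let $b\ge0$ be a nonzero continuous function with compact support in $I_0^-$. Then $a_t=a-tb$ is regular for almost every $t>0$.
\end{proposition}
\begin{proof}
Regard $F$ as a function of $(\lambda,s,t)$. Let $W$ be the set of triples with $s,t>0$ that give a positive solution $u$ for the weight $a_t$. As in~\eqref{Eq2.2}, $W$ is an open subset of $\{F=0\}$.

At each point of $W$ we claim that $\phi>0$ in $I_0^-$. Indeed,
\[
 (u\phi'-u'\phi)'=-(p-1)a_tu^p\phi,
\]
and $a_t<0$ in $I_0^-$. At a first zero $x_1\in I_0^-$ of $\phi$, integration over $(-1,x_1)$ would give $u(x_1)\phi'(x_1)>0$, which is impossible.

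The function $\xi=\partial_tu$ has zero Cauchy data at $-1$ and satisfies $\Lin_{\lambda,u}\xi=-bu^p$. Hence $(\phi\xi'-\phi'\xi)'=bu^p\phi$. If $\phi(1)=0$, then
\[
 -\phi'(1)\xi(1)=\int_{-1}^1bu^p\phi\,dx>0.
\]
Since $\xi(1)=s\,\partial_tF$, the derivatives $\partial_sF$ and $\partial_tF$ never vanish together on $W$. So $W$ is a smooth surface. By Sard's theorem, almost every $t$ is a regular value of the projection $(\lambda,s,t)\mapsto t$ on $W$. For such $t$, we have $(\partial_\lambda F,\partial_sF)\ne0$ at every positive solution. At $\oo$ we always have $\partial_\lambda F\ne0$.
\end{proof}

\begin{proposition}\label{Prop4.2}
The regular weights form a residual subset $\mathcal R_n$ of $\A_n$.
\end{proposition}
\begin{proof}
Let $B_k$ be the set of $a\in\A_n$ for which $\nabla F$ vanishes at some point of $Z$ with $|\lambda|+s+\norm{sv}_\infty\le k$. The limit argument in Proposition~\ref{Prop2.3}(i) is unchanged when the weights converge uniformly, and $\nabla F$ is continuous in $(\lambda,s,a)$. Hence $B_k$ is closed in $\A_n$. For smooth $b$, the weights in Proposition~\ref{Prop4.1} stay in $\A_n$, so $B_k$ has empty interior. Finally, $\mathcal R_n=\A_n\setminus\bigcup_{k\ge1}B_k$.
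\end{proof}

\subsection{Counting the components}
\begin{proof}[Proof of Theorem~\ref{Th1.3}]
Let $a$ be regular. By~\eqref{Eq2.2} and the implicit function theorem, $G=Z$ is an analytic one-dimensional manifold whose only boundary point is $\oo$. The map $(\lambda,s)\mapsto(\lambda,sv)$ is analytic and has a bounded linear left inverse, so $\Sp$ is an analytic curve in $\R\times X$.

A connected one-dimensional manifold is a circle or an interval~\cite[App.]{Milnor}. The principal component has exactly one boundary point and is therefore a half-line. The other noncompact components have none and are lines. Components are closed and each set $Z\cap\{\lambda\ge c\}$ is compact, so $\lambda\to-\infty$ along every tail of a half-line or line. These tails are the ends, and there are $2K-1$ of them when $K$ is finite.

Each end has one label, and every nonempty label occurs by Theorem~\ref{Th1.1}. Hence $2K-1\ge2^n-1$, that is, $K\ge2^{n-1}$. In the case of equality, the labeling is a surjection between two sets of $2^n-1$ elements, and so a bijection.

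On each line, $\lambda$ attains a maximum. It is a strict local maximum because levels are finite. At that point $\partial_sF=0$, since otherwise the implicit function theorem would continue the line to larger $\lambda$. By~\eqref{Eq4.1}, $\phi$ is then a nonzero element of $X$ in the kernel of $\Lin_{\lambda,u}$.
\end{proof}

\section{Cohomology and secondary bifurcation}\label{Sec5}
The two remaining theorems of~\cite{S} are short consequences of the planar description and the parity count.

\subsection{Classes defined by the labels}
\begin{proof}[Proof of Theorem~\ref{Th1.2}]
With coefficients in $\Ftwo$, we use the standard exact sequence
\[
 H^0(G)\longrightarrow\varinjlim_{c\to-\infty}H^0(G\cap\{\lambda<c\})\longrightarrow H^1_c(G).
\]
Let $\alpha_J$ be the image in $H_c^1(G)$ of the characteristic function of the label $J$. This is the class defined in~\cite{S}, and by~\eqref{Eq3.1} it does not depend on $\rho$.

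Let $R\subset\Ftwo^{2^n-1}$ be the space of vectors $t$ with $\sum_Jt_J\alpha_J=0$. By exactness, $t\in R$ precisely when some union $C$ of components of $G$ consists, for very negative $\lambda$, of the points whose label has $t_J=1$. Taking $C=G$ gives $\mathbf1=(1,\ldots,1)\in R$. If $G$ is connected, then $R=\{0,\mathbf1\}$, because every label occurs on an end.

In general $R=R_0+\{0,\mathbf1\}$, where $R_0$ is the subspace of those $t$ for which $C$ can be chosen to omit $\oo$. Take $t,t'\in R_0$, with corresponding sets $C,C'$. The number $N_{C\cap C'}(\lambda)$ is zero for large $\lambda$, so it is always even by Lemma~\ref{Lem3.3}. The same lemma shows that isolated points of $Z$ contribute nothing to $N_J$. For very negative $\lambda$, Proposition~\ref{Prop3.2} now gives
\[
 \sum_Jt_Jt'_J\equiv N_{C\cap C'}(\lambda)\equiv0\pmod2.
\]
Thus $R_0\subset R_0^\perp$, which forces $\dim R_0\le2^{n-1}-1$. Hence $\dim R\le2^{n-1}$, and the span of the $\alpha_J$ has dimension $2^n-1-\dim R\ge2^{n-1}-1$.
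\end{proof}

\subsection{Symmetry breaking}
The crossing argument and the test function below follow~\cite[Sec.~6]{S}, with shooting from $x=0$ in place of the Lyapunov--Schmidt reduction.

\begin{proof}[Proof of Theorem~\ref{Th1.4}]
The even part of $Z$ is closed, and is locally given by $F_0=0$, $s\ge0$, where $F_0(\lambda,s)=v'(0)$. The proof of Proposition~\ref{Prop2.3}(iii) makes it a locally finite graph, so $\Cs$ is open in it and arcwise connected. Apply the proof of Lemma~\ref{Lem3.3} to $F_0$ and $\Cs$, using an interval $[0,\varepsilon]$ at $\oo$. The parity changes only at $\lambda_1$, and does change there, because $F_0(\lambda,0)=\cos\sqrt\lambda$ changes sign. Hence $\Cs$ meets every level $\lambda<\lambda_1$.

At a point of $\Cs$, let $\eta$ solve $\Lin_{\lambda,u}\eta=0$ with $\eta(0)=0$ and $\eta'(0)=1$. Let $\theta$ be the value at $x=1$ of the continuous argument of $\eta'+\mathrm i\eta$ that vanishes at $x=0$. This Pr\"ufer angle is continuous on $\Cs$ and equals $\pi/2$ at $\oo$. By Sturm's oscillation theorem, $m_-\ge k$ if and only if $\theta>k\pi$.

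Consider a point of $\Cs$ where $\theta=j\pi$, $j\ge1$. For the solution with $u(0)=y$ and $u'(0)=z$, write $u(\pm1)=A\pm zB$, where $A$ and $B$ are analytic in $(\lambda,y,z)$ and even in $z$. The nearby positive solutions are given by $A=zB=0$. At $z=0$ we have $B=\eta(1)$, while $\partial_yA$ is the value at $1$ of a nonzero even solution of the linearized equation. Two independent solutions have no common zero, so $\partial_yA\ne0$ at our point. Solving $A=0$ for $y$ leaves one analytic equation
\[
 z\,h(\lambda,z)=0.
\]
The nearby even solutions thus form a graph over $\lambda$, along which $h(\lambda,0)=\eta(1)$ has the sign of $\sin\theta$.

By analyticity, the set of points near which $\theta\equiv j\pi$ is open and closed in $\Cs$. It omits $\oo$, so it is empty, and the zeros of $\theta-j\pi$ are isolated. Join $\oo$ by an arc in $\Cs$ to a point with $\theta>k\pi$. For each $j\le k$, the function $\theta-j\pi$ changes sign at some point of the arc, and so does $h(\cdot,0)$. The intermediate value theorem gives zeros of $h$ with $z\ne0$ arbitrarily near that point. Besides the two even half-arcs, $Z$ therefore has a third one there, on which $z$ has a constant sign. Its reflection is a fourth. Different values of $j$ give different points.

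Finally, suppose that $a<0$ on $[0,2\delta]$. An even positive solution with $\lambda<0$ is convex and increasing on this interval. Put $\chi=\min\{x/\delta,1\}$ and $w=\chi u$ on $[0,1]$. Testing~\eqref{Eq1.1} with $\chi^2u$ gives
\begin{align*}
 \int_0^1\bigl(w'^2+|\lambda|w^2-pau^{p-1}w^2\bigr)
 &=p\int_0^1\chi'^2u^2-(p-1)\int_0^1\bigl(w'^2+|\lambda|w^2\bigr)\\
 &\le u(\delta)^2\Bigl(\frac p\delta-(p-1)|\lambda|\delta\Bigr).
\end{align*}
For large $|\lambda|$ this is negative, so the odd extension of $w$ shows that $m_-\ge1$. Since $\Cs$ meets every level below $\lambda_1$, the proof is complete.
\end{proof}

\section{An example and further questions}\label{Sec6}
Starting from the polynomial $q(x)=(x^2-\frac1{16})(\frac9{16}-x^2)$ used in~\cite{S}, let $a=q\exp(-1/q^2)$, extended by zero where $q$ vanishes. This weight satisfies $(H_a)$ with $n=2$, but it vanishes to infinite order and so violates $(H_g)$. Theorems~\ref{Th1.1} and~\ref{Th1.4} still give three ends and a symmetry-breaking point. The proof of Theorem~\ref{Th1.3} uses only $(H_a)$ and regularity. Hence, for any continuous nonzero $b\ge0$ with compact support in $(-1,-3/4)$, the weight $a-tb$ has at least two noncompact components for almost every $t>0$.

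The parity count gives no upper bounds. It does not decide whether $K$ is finite for a generic weight, nor whether the value $2^{n-1}$ is attained for every $n$, as asked in~\cite{S}.

\begin{thebibliography}{99}
\bibitem{BHJY}
D. Bartolucci, Y. Hu, A. Jevnikar and W. Yang,
\emph{Generic properties of the Rabinowitz unbounded continuum},
Adv. Nonlinear Stud. \textbf{23} (2023), Article 20220062.

\bibitem{FLS}
G. Feltrin, J. L\'opez-G\'omez and J. C. Sampedro,
\emph{A proof of a conjecture on the multiplicity of positive solutions of an indefinite superlinear problem},
J. Differential Equations \textbf{463} (2026), Article 114162.

\bibitem{FZ}
G. Feltrin and F. Zanolin,
\emph{Multiple positive solutions for a superlinear problem: a topological approach},
J. Differential Equations \textbf{259} (2015), 925--963.

\bibitem{FL}
M. Fencl and J. L\'opez-G\'omez,
\emph{Global bifurcation diagrams of positive solutions for a class of 1D superlinear indefinite problems},
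Nonlinearity \textbf{35} (2022), 1213--1248.

\bibitem{GHZ1}
M. Gaudenzi, P. Habets and F. Zanolin,
\emph{An example of a superlinear problem with multiple positive solutions},
Atti Sem. Mat. Fis. Univ. Modena \textbf{51} (2003), 259--272.

\bibitem{GHZ2}
M. Gaudenzi, P. Habets and F. Zanolin,
\emph{A seven-positive-solutions theorem for a superlinear problem},
Adv. Nonlinear Stud. \textbf{4} (2004), 149--164.

\bibitem{GL}
R. G\'omez-Re\~nasco and J. L\'opez-G\'omez,
\emph{The effect of varying coefficients on the dynamics of a class of superlinear indefinite reaction-diffusion equations},
J. Differential Equations \textbf{167} (2000), 36--72.

\bibitem{KP}
S. G. Krantz and H. R. Parks,
\emph{A Primer of Real Analytic Functions},
2nd ed., Birkh\"auser, Boston, 2002.

\bibitem{Milnor}
J. W. Milnor,
\emph{Topology from the Differentiable Viewpoint},
University Press of Virginia, Charlottesville, 1965.

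\bibitem{MP}
E. Mitidieri and S. I. Pohozaev,
\emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities},
Proc. Steklov Inst. Math. \textbf{234} (2001), 1--362.

\bibitem{Rynne}
B. P. Rynne,
\emph{The structure of Rabinowitz' global bifurcating continua for generic quasilinear elliptic equations},
Nonlinear Anal. \textbf{32} (1998), 167--181.

\bibitem{S}
J. C. Sampedro,
\emph{Global topology and symmetry breaking in an indefinite superlinear Dirichlet problem},
Preprint, arXiv:2611.29550 (2026).
\end{thebibliography}
\end{document}
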